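\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\MUG}{MU^{((G))}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Euler Classes and Real Johnson-Wilson Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carrick's theorems on localization at the Real Johnson-Wilson theories and at their $C_{2^n}$-equivariant analogs. These localizations are not smashing, but they satisfy smash product and chromatic convergence theorems up to Borel completion. We detect the failure of smashing with one mapping telescope, whose nontriviality comes down to the fact that $2$ is not a unit in $E(n)_*$. This replaces both the theory of smashing localizations under change of group and the theorem of Hovey and Sadofsky on the Tate spectrum of the $E(n)$-local sphere.
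\end{abstract}

\maketitle

\section{Introduction}
Two theorems of Hopkins and Ravenel govern the chromatic filtration of the stable homotopy category \cite[Theorems 7.5.6 and 7.5.7]{Ravenel}. Write $L_h$ for Bousfield localization at the Johnson-Wilson theory $E(h)$. The \emph{smash product theorem} says that, for every spectrum $X$, the map
\[X\to L_hS^0\wedge X\]
is the $E(h)$-localization of $X$. The \emph{chromatic convergence theorem} says that
\[X\to\holim_h L_hX\]
is an equivalence when $X$ is a $p$-local finite spectrum.

At the prime $2$, Hu and Kriz \cite{HK} used the Real bordism spectrum $MU_\R$ to refine $E(n)$ to a genuine $C_2$-spectrum $E_\R(n)$. Carrick determined what becomes of the two theorems for this refinement.

\begin{theorem}[{\cite[Theorem 1.1]{Carrick}}]\label{main1}
Let $n>0$. Localization at $E_\R(n)$ is not smashing, and every $C_2$-spectrum $X$ satisfies
\[L_{E_\R(n)}X\simeq F(E{C_2}_+,L_{E_\R(n)}S^0\wedge X)\simeq F(E{C_2}_+,i_*L_nS^0\wedge X).\]
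\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Carrick}}]\label{main2}
For each $2$-local finite $C_2$-spectrum $X$, there is an equivalence under $X$
\[F(E{C_2}_+,X)\simeq\holim_nL_{E_\R(n)}X.\]
\end{theorem}

For $G=C_{2^n}$, the role of Real bordism is taken by the Hill-Hopkins-Ravenel norm $\MUG=N_{C_2}^GMU_\R$ \cite{HHR}. From it, Beaudry, Hill, Shi, and Zeng \cite{BHSZ} built $G$-spectra
\[E_G(m)=D^{-1}BP^{((G))}\ip{m}\]
of height $2^{n-1}m$, and Carrick's results extend to these.

\begin{theorem}[{\cite[Theorem 1.3]{Carrick}}]\label{main3}
Let $G=C_{2^n}$ with $n\ge1$.
\begin{itemize}
\item Let $m>0$ and $h=2^{n-1}m$. Localization at $E_G(m)$ is not smashing, and every $G$-spectrum $X$ satisfies
\[L_{E_G(m)}X\simeq F(EG_+,i_*L_hS^0\wedge X).\]
\item For each $2$-local finite $G$-spectrum $X$, there is an equivalence under $X$
\[F(EG_+,X)\simeq\holim_mL_{E_G(m)}X.\]
\end{itemize}
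\end{theorem}

We give a shorter proof of all three theorems. The main change is in the failure of smashing. In \cite[3.18--3.23]{Carrick}, this is deduced from a geometric fixed point criterion for an induced localization to be smashing. The criterion is translated into a condition on the Tate spectra of $L_hS^0$, and the condition is then ruled out by the theorem of Hovey and Sadofsky \cite{HoveySadofsky}. We instead write down a colimit of local objects that is not local. It is the telescope of an Euler class $x$ on Borel equivariant $E(h)$-theory. This telescope is visibly acyclic, so it could be local only if $x$ were nilpotent in $E(h)^*(BG)$, and comparing one coefficient of a power series shows that $x$ is not. The second change is in the Bousfield class of $E_G(m)$. We read it off from the Landweber filtration, in place of the flat covers of the moduli stack of formal groups and the Lubin-Tate theories used in \cite[4.6]{Carrick}.

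The individual ingredients have precedents. Our derivation of the localization formula and of convergence is a condensed form of Carrick's \cite[3.7, 3.21, 4.2]{Carrick}, and our description of the acyclics is a case of Hill's \cite{Hill}. The ring $E(h)^*(BG)[x^{-1}]$ is familiar from the Tate cohomology of complex oriented theories \cite{GS,AMS}, and nilpotence of Euler classes is studied systematically by Mathew, Naumann, and Noel \cite{MNN}. Lemma \ref{euler} is a variant of the argument of \cite[Section 10]{HHR}. Lemma \ref{landweber} is due to Hovey \cite[Corollary 1.12]{Hovey}, and we include a direct proof in the spirit of \cite{HoveyStrickland}. For later work on equivariant Bousfield localizations, see \cite[Appendix A]{Balderrama} and \cite[Section 7]{BC}.

No result of \cite{Carrick} is assumed. Like that paper, we take as given the two theorems of Hopkins and Ravenel, which are what the positive assertions above say on underlying spectra. We also quote Landweber's theorems and the basic properties of $E_\R(n)$ and $E_G(m)$, all stated in Section \ref{sec3}.

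\subsection*{Summary}
Section \ref{sec2} proves the three assertions for any free $G$-spectrum whose underlying spectrum has the Bousfield class of $E(h)$. Section \ref{sec3} checks that $E_\R(n)$ and $E_G(m)$ are of this kind.

\subsection*{Notation and Conventions}
The group $G$ is cyclic of order a power of $2$ and nontrivial, and $BP$ and $E(h)$ are taken at the prime $2$. All $G$-spectra are genuine. We write $X^e$ for the underlying spectrum of $X$, $i_*$ for inflation from spectra to $G$-spectra, $F(-,-)$ for the function $G$-spectrum, and $\tilde EG$ for the cofiber of $EG_+\to S^0$.

A $G$-spectrum $Z$ is \emph{$E$-acyclic} if $E\wedge Z\simeq*$, and $Y$ is \emph{$E$-local} if $F(Z,Y)\simeq*$ for all such $Z$. The localization $X\to L_EX$ is characterized by having local target and acyclic fiber. It is \emph{smashing} if $L_ES^0\wedge X\to L_EX$ is always an equivalence. We write $\ip{E}=\ip{E'}$ when $E$ and $E'$ have the same acyclics. Chromatic towers are indexed from $1$, which does not affect their limits.

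\section{Localization at a Free $G$-Spectrum}\label{sec2}
In this section, we isolate two properties of a $G$-spectrum and deduce everything from them.

\subsection{Acyclics and locals}
The space $EG$ is built from free cells, so
\begin{equation}\label{cells}
W^e\simeq*\quad\Longrightarrow\quad EG_+\wedge W\simeq*\ \text{ and }\ F(EG_+,W)\simeq*.
\end{equation}
In particular, $F(EG_+,-)$ turns underlying equivalences into equivalences. The map $W\to F(EG_+,W)$ is always an underlying equivalence, and $W$ is \emph{cofree} if it is an equivalence. Every $F(EG_+,W)$ is cofree, as is every homotopy limit of cofree $G$-spectra.

\begin{definition}
A $G$-spectrum $E$ is \emph{free} if $\tilde EG\wedge E\simeq*$. It is \emph{free of height $h$} if in addition $\ip{E^e}=\ip{E(h)}$.
\end{definition}

\begin{lemma}\label{basic}
Let $E$ be free of height $h$.
\begin{enumerate}
\item A $G$-spectrum $Z$ is $E$-acyclic if and only if $Z^e$ is $E(h)$-acyclic.
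\item If $W^e$ is $E(h)$-local, then $F(EG_+,W)$ is $E$-local.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E\wedge Z\simeq EG_+\wedge E\wedge Z$, it follows from \eqref{cells} that $E\wedge Z$ is contractible exactly when $E^e\wedge Z^e$ is. This gives (1). For (2), let $Z$ be $E$-acyclic. Then $F(Z,W)^e=F(Z^e,W^e)$ is contractible by (1), so \eqref{cells} gives
\[F(Z,F(EG_+,W))\simeq F(EG_+,F(Z,W))\simeq*.\qedhere\]
\end{proof}

\subsection{The localization formula and the tower}

\begin{proposition}\label{formula}
If $E$ is free of height $h$, then for every $G$-spectrum $X$,
\[L_EX\simeq F(EG_+,i_*L_hS^0\wedge X)\simeq F(EG_+,L_ES^0\wedge X).\]
In particular, $L_EX$ is cofree, and $X^e\to(L_EX)^e$ is the $E(h)$-localization.
\end{proposition}
\begin{proof}
On underlying spectra, the canonical map
\[X\to F(EG_+,i_*L_hS^0\wedge X)\]
is $X^e\to L_hS^0\wedge X^e$, which is the $E(h)$-localization by the smash product theorem. By Lemma \ref{basic}, its fiber is $E$-acyclic and its target is $E$-local. This proves the first equivalence. The case $X=S^0$ gives an underlying equivalence $i_*L_hS^0\to L_ES^0$. Smashing it with $X$ and applying $F(EG_+,-)$ proves the second.
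\end{proof}

\begin{proposition}\label{tower}
Let $h_1<h_2<\cdots$, and let $E_m$ be free of height $h_m$. For each $2$-local finite $G$-spectrum $X$, there is an equivalence under $X$
\[F(EG_+,X)\simeq\holim_mL_{E_m}X.\]
\end{proposition}
\begin{proof}
By Lemma \ref{basic}(1), every $E_{m+1}$-acyclic is $E_m$-acyclic, so the $L_{E_m}X$ form a tower under $X$. Call its homotopy limit $T$. By Proposition \ref{formula}, $T$ is cofree, and the underlying tower is the cofinal part $\{L_{h_m}X^e\}$ of the chromatic tower of $X^e$. Chromatic convergence makes $X\to T$ an underlying equivalence. Hence $F(EG_+,X)\simeq F(EG_+,T)\simeq T$ under $X$.
\end{proof}

\subsection{A telescope that is not local}
The next argument uses neither theorem of Hopkins and Ravenel.

\begin{proposition}\label{notsmashing}
If $E$ is free of height $h>0$, then $L_E$ is not smashing.
\end{proposition}
\begin{proof}
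Put $R=E(h)$ and $Y=F(EG_+,i_*R)$. The ring spectrum $R$ is $R$-local, so $Y$ is $E$-local by Lemma \ref{basic}(2). Moreover, $Y$ is a homotopy ring spectrum with $\pi^G_{-*}Y=R^*(BG)$.

Write $R^*(\CP^\infty)=R^*[[x]]$, where $x$ is the Euler class of the universal line bundle $\lambda$. An embedding $G\subset S^1$ gives a map $BG\to\CP^\infty$, along which we pull $x$ back to $R^2(BG)$. Form the telescope
\[Y[x^{-1}]=\hocolim\big(Y\xrightarrow{x}\Sigma^2Y\xrightarrow{x}\Sigma^4Y\xrightarrow{x}\cdots\big).\]
The class $x$ restricts to zero on a point, so all these maps are null on underlying spectra. Thus $Y[x^{-1}]$ is $E$-acyclic by Lemma \ref{basic}(1).

Suppose $L_E$ is smashing. Then homotopy colimits of local objects are local, so $Y[x^{-1}]$ is both local and acyclic, hence contractible. Taking homotopy groups gives $R^*(BG)[x^{-1}]=0$. That is, $x^k=0$ in $R^*(BG)$ for some $k$.

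Let $q=|G|$. The map $BG\to\CP^\infty$ is the circle bundle of $\lambda^{\otimes q}$, whose Euler class is the $q$-series $[q](x)=qx+\cdots$. By the Gysin sequence, this series generates the kernel of $R^*[[x]]\to R^*(BG)$. Therefore
\[x^k=(qx+\cdots)(cx^j+\cdots)\qquad\text{in }R^*[[x]]\]
for some $j\ge0$ and some nonzero $c\in R^*$. The ring $R^*=\Z_{(2)}[v_1,\ldots,v_{h-1},v_h^{\pm1}]$ is torsion free, so the lowest term on the right is $qcx^{j+1}$, and $qc=1$. This is impossible, because $q$ is even and $2$ is not a unit in $R^*$.
\end{proof}

\begin{remark}
The same proof works at any prime $p$, for any finite group $G$ containing a subgroup $C_p$. One takes $Y=F((EG\times G/C_p)_+,i_*E(h))$, for which $\pi^G_{-*}Y=E(h)^*(BC_p)$. This recovers the non-smashing assertion of \cite[3.23]{Carrick}.
\end{remark}

\section{The Equivariant Johnson-Wilson Theories}\label{sec3}
In this section, we give a test for each half of the definition of ``free of height $h$,'' and we apply the two tests to $E_\R(n)$ and $E_G(m)$.

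\subsection{Freeness}
For a representation $V$, let $a_V:S^0\to S^V$ be the inclusion of $\{0,\infty\}$. Let $\sigma$ and $\rho$ be the sign and regular representations of $C_2$.

\begin{lemma}\label{euler}
Let $B$ be a $G$-commutative ring spectrum, and let $y\in\pi^{C_2}_{*\rho}B$ be annihilated by a power of $a_\sigma$. If $E$ is a $B$-module on which some multiple $D$ of the norm $N_{C_2}^G(y)$ acts invertibly, then $E$ is free.
\end{lemma}
\begin{proof}
Let $V=\Ind_{C_2}^G\sigma$, and suppose $a_\sigma^jy=0$. The norm is multiplicative, preserves zero, and sends $a_\sigma$ to $a_V$. So $a_V^jN_{C_2}^G(y)=0$, and hence $a_V^jD=0$. As $D$ acts invertibly, the map $a_V^j:E\to S^{jV}\wedge E$ is null. Its telescope $S^{\infty V}\wedge E$ is therefore contractible. Finally, every nontrivial subgroup of $G$ contains the element of order two, which acts on $V$ as $-1$. Thus the unit sphere $S(\infty V)$ is a model for $EG$, and $S^{\infty V}\simeq\tilde EG$.
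\end{proof}

\subsection{The underlying Bousfield class}
Let $v_0=2$ and $I_j=(v_0,\ldots,v_{j-1})\subset BP_*$, with $I_0=0$. We use the following two theorems of Landweber \cite{Landweber}.
\begin{itemize}
\item A $BP_*BP$-comodule that is finitely presented over $BP_*$ has a finite filtration by subcomodules whose quotients are suspensions of the comodules $BP_*/I_j$, $0\le j<\infty$.
\item If $A$ is a $BP_*$-module and $v_j$ acts injectively on $A/I_jA$ for all $j\ge 0$, then $A\otimes_{BP_*}(-)$ is exact on comodules.
\end{itemize}

\begin{lemma}\label{landweber}
Let $R$ be a $BP$-module in the homotopy category of spectra, such that the $BP_*$-module $A=\pi_*R$ is a commutative $BP_*$-algebra. Suppose that $v_0,\ldots,v_{h-1}$ is a regular sequence in $A$, that $A/I_hA\ne0$, and that $v_h$ is a unit in $A/I_hA$. Then $\ip{R}=\ip{E(h)}$.
\end{lemma}
\begin{proof}
All tensor products are over $BP_*$. The hypotheses give
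\begin{equation}\label{height}
A/I_jA=0\iff j>h.
\end{equation}
They also imply that $A\otimes(-)$ is exact on comodules. The natural map $A\otimes BP_*X\to R_*X$ is then a map of homology theories. It is an isomorphism on spheres, hence for all $X$.

Write $X$ as a directed homotopy colimit of finite spectra $X_\alpha$, and let $N_{\alpha\beta}$ be the image of $BP_*X_\alpha\to BP_*X_\beta$. Since $BP_*$ is coherent, the comodules $BP_*X_\alpha$ and $N_{\alpha\beta}$ are finitely presented. By exactness, the image of $A\otimes BP_*X_\alpha\to A\otimes BP_*X_\beta$ is $A\otimes N_{\alpha\beta}$. The source of this map is finitely generated over $A$, so
\[R_*X=0\iff\text{for each $\alpha$ there is $\beta\ge\alpha$ with }A\otimes N_{\alpha\beta}=0.\]
Fix a Landweber filtration of each $N_{\alpha\beta}$. By exactness and \eqref{height}, $A\otimes N_{\alpha\beta}=0$ if and only if every quotient $BP_*/I_j$ in this filtration has $j>h$. This condition depends on $R$ only through $h$. Since $E(h)$ also satisfies the hypotheses, $R$ and $E(h)$ have the same acyclics.
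\end{proof}

\subsection{Proofs of the theorems}
We first record what we need about the spectra themselves. Let $n,m>0$, and in (b) and (c) let $G=C_{2^n}$ and $h=2^{n-1}m$.
\begin{enumerate}
\item[(a)] The $C_2$-spectrum $E_\R(n)$ has underlying spectrum $E(n)$. It is a module over $(MU_\R)_{(2)}$ on which $\bar v_n$ acts invertibly, and $\bar v_n$ is annihilated by a power of $a_\sigma$ \cite{HK}.
\item[(b)] The $G$-spectrum $E_G(m)$ is an $\MUG$-module on which a class $D\in\pi_\star^G\MUG$ acts invertibly. By its construction \cite[Section 6, proof of Theorem 1.8]{BHSZ}, $D$ is a multiple of $N_{C_2}^G(y)$, where $y$ is the image of the Hill-Hopkins-Ravenel generator $\bar r_{2^h-1}\in\pi^{C_2}_{*\rho}MU_\R$. This generator is annihilated by a power of $a_\sigma$; equivalently, its geometric fixed points vanish \cite[Proposition 5.50]{HHR}.
\item[(c)] The underlying spectrum of $E_G(m)$ is a $BP$-module whose homotopy is the $BP_*$-algebra $A=D^{-1}\Z_{(2)}[G\cdot t_1,\ldots,G\cdot t_m]$. The sequence $v_0,\ldots,v_h$ is regular in $A$, and $A/I_hA\cong\F_2[t_m^{\pm1}]$, with $v_h$ mapping to a power of $t_m$ \cite[Theorem 1.2]{BHSZ}.
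\end{enumerate}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By (a) and Lemma \ref{euler}, applied with $G=C_2$ and $D=y=\bar v_n$, the $C_2$-spectrum $E_\R(n)$ is free of height $n$. Propositions \ref{formula} and \ref{notsmashing} give Theorem \ref{main1}, and Proposition \ref{tower} gives Theorem \ref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By (b) and Lemma \ref{euler}, $E_G(m)$ is free. By (c) and Lemma \ref{landweber}, it is free of height $2^{n-1}m$. Propositions \ref{formula} and \ref{notsmashing} give the first assertion, and Proposition \ref{tower} with $h_m=2^{n-1}m$ gives the second.
\end{proof}

\end{document}
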